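\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The lifetime of the Higgs boson from pion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total width $\Gamma$ of the Higgs boson counts all of its decays, including invisible ones, but at about 4 MeV it lies far below the resolution of any reconstructed Higgs mass. We show that it can still be measured directly in $e^+e^-\to Zh$ with hadronic decays. The exchange of two identical pions between the $Z$ and the Higgs produces a Lorentzian peak of half-width $\Gamma$ in the difference of their energies in the Higgs rest frame. The Fourier transform of this spectrum is the Higgs decay curve. No Higgs coupling enters, and the relevant resolution is that of soft tracks, about 2 MeV. We derive a lower bound on the height of the peak and obtain the statistical reach in closed form. For our reference hadronization parameters and an effective sample of $3\times10^5$ ($10^6$) events, we estimate a $3.7\sigma$ ($6.8\sigma$) signal and a limit $\Gamma<15$ (8) MeV. The present limits are 330 MeV from the four-lepton lineshape and 92 MeV from on-shell interference. The decay curve also determines the invisible branching fraction when a dark threshold distorts the Higgs resonance.
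\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Higgs boson has been observed in many channels, with rates close to those of the Standard Model (SM). Each rate, however, is a product of two partial widths divided by the total width $\Gamma$. A new decay mode can therefore be hidden by raising the couplings, and an independent measurement of $\Gamma$ is needed to expose it.

Low, Schwaller, Shaughnessy and Wagner proposed to infer invisible decays from the width of the $h\to ZZ\to4\ell$ lineshape \cite{Low}. They found that the mass resolution of 1--2 GeV restricts the method to $m_h\gtrsim190$ GeV. At $m_h=125$ GeV the SM width is 4.1 MeV, and the lineshape gives only $\Gamma<330$ MeV at 95\% C.L. \cite{CMS4l}. Interference with the diphoton continuum \cite{gamgam} gives the best on-shell limit, $\Gamma<92$ MeV \cite{CMSgg}.

Sharper determinations exist, but they deduce $\Gamma$ from couplings. The off-shell method \cite{offshell} reaches a few MeV \cite{CMS4l}, provided the couplings do not change away from the peak \cite{loopholes}. Electroweak fits reach about 10\% within a parametrization of the couplings \cite{Fischer}. An $e^+e^-$ Higgs factory will reach the percent level by relating $\sigma(Zh)$ to $\Gamma(h\to ZZ^*)$, but the width is regarded as too small to be measured there directly \cite{factories}. The established proposal for resolving it requires a muon collider running on the resonance \cite{HanLiu}.

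In this work we show that the width can be resolved in $e^+e^-\to Zh$. Suppose that both bosons decay to hadrons, and that two $\pi^+$ are observed, one from each. Bose symmetry requires us to add the amplitude in which they trade places. The trade changes the mass of the Higgs decay products by $\eps$, the difference of the two pion energies in the Higgs rest frame. Both amplitudes can be resonant only if $|\eps|\lesssim\Gamma$, so they interfere in a window of that width. The lineshape is thus transferred from a mass of 125 GeV to the energy difference of two soft tracks, which can be measured to about 2 MeV.

The underlying effect is old. Grishin, Kopylov and Podgoretsky pointed out that correlations of identical particles are sensitive to resonance lifetimes \cite{GKP}, and the resulting Lorentzian factor is standard in pion interferometry \cite{resonances}. Correlations between two decaying bosons were studied for $W^+W^-$ \cite{WWth,LEP,DELPHI}, where the lifetimes are too short to be resolved. The closest work on the Higgs is Ref.~\cite{Xu}, which interprets correlations among pions from the Higgs decay alone as a bound on its lifetime. We will see that such pairs carry no information on $\Gamma$. To our knowledge, neither the use of the $Z$ pions as a time reference for the Higgs decay nor the resulting sensitivity has been considered before.

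Section~\ref{sec:pairs} derives the pair spectrum and bounds the height of the peak. In Section~\ref{sec:shape} we construct an estimator of the width and evaluate its reach. Section~\ref{sec:DM} turns to invisible decays and dark matter, and Section~\ref{sec:concl} concludes. No event simulation is used. The numerical projections follow from closed formulas with the inputs stated in the text.

\section{The Higgs lifetime in pion pairs}\label{sec:pairs}

Let $A$ denote the hadrons from the $Z$ and $B$ those from the Higgs. We work at fixed Higgs four-velocity $u$. The single-particle density of $\pi^+$ per event is $I(p)=E\,dn/d^3p$, and $n_2(p_1,p_2)$ is the corresponding invariant density of ordered $\pi^+\pi^+$ pairs. The same formulas hold for $\pi^-$. Define
\be
q=p_1-p_2,\qquad \eps=u\cdot q .
\ee
We make two assumptions, which are the usual ones for unstable particles with hadronic decays \cite{FKM}.

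(i) \emph{Pole approximation.} The amplitude is a sum over the ways of attaching the final hadrons to the two ends of a Higgs propagator, $D(Q^2)=1/(Q^2-m_h^2+im_h\Gamma)$. After summing over unobserved particles, the factors multiplying the propagators are constant over a range of $Q^2$ of order $m_h\Gamma$.

(ii) \emph{Clustering.} Hadronic correlations last a finite time $t_1\ll1/\Gamma$. More precisely, apart from the Higgs propagators, each term in the inclusive spectrum is a smooth function of $\eps$ and of the energy passed between $A$ and $B$, with a Fourier transform in these variables that is negligible beyond $t_1$.

For the SM Higgs, $1/\Gamma=48$ fm. Long-lived hadrons are treated as stable for now. We neglect QED corrections, including the Coulomb interaction of the pair, whose Sommerfeld parameter $\alpha m_\pi/|\bm q|$ is at most about $0.02$ in the region we use.

Consider any term in the squared amplitude. Let the Higgs carry momentum $P-\Delta/2$ in the amplitude and $P+\Delta/2$ in its conjugate, with $P=\sqrt{P^2}\,u$. Near the pole the two virtualities differ by $2m_h\,u\cdot\Delta$. The poles of $D$ and $D^*$ lie on opposite sides of the real $P^2$ axis, and closing the contour gives
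\be\label{eq:auto}
\int dP^2\,D\big((P-\tfrac12\Delta)^2\big)\,D^*\big((P+\tfrac12\Delta)^2\big)
=\frac{\pi}{m_h\Gamma}\,L(u\cdot\Delta),
\ee
where
\be\label{eq:L}
L(\nu)=\frac{1}{1+i\nu/\Gamma}=\Gamma\int_0^\infty d\tau\,e^{-\Gamma\tau-i\nu\tau}.
\ee
The prefactor $\pi/m_h\Gamma$ also appears in the total rate. It cancels in the densities per event, together with the overall strengths of the Higgs couplings. The terms now fall into three classes according to $\Delta$.

In the first class every hadron is attached to the same side in the amplitude and its conjugate, so $\Delta=0$ and $L=1$. These terms give the pair densities $n_A$ and $n_B$ of the separate systems, and the products $I_AI_B$. There are no spin correlations between the systems because the Higgs is a scalar.

In the second class only the observed pions change sides. Since $B$ is neutral, they must be swapped with each other. If $X$ and $Y$ are the remaining particles in $A$ and $B$, the amplitude is
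\be
{\cal A}(p_1,X)\,D\big((p_2+p_Y)^2\big)\,{\cal B}(p_2,Y)+(1\leftrightarrow2).
\ee
With $P=\frac12(p_1+p_2)+p_Y$, the cross term is
\be
\int d^4P\;W_A(p_1,p_2)\,W_B(p_2,p_1)\,D\big((P-\tfrac12q)^2\big)D^*\big((P+\tfrac12q)^2\big)+{\rm c.c.}
\ee
Here
\begin{align}
W_A(p,p')&=\sum_X\delta^4\big(P_{ee}-P-\tfrac12(p+p')-p_X\big)\,{\cal A}(p,X)\,{\cal A}^*(p',X),\nonumber\\
W_B(p,p')&=\sum_Y\delta^4\big(P-\tfrac12(p+p')-p_Y\big)\,{\cal B}(p,Y)\,{\cal B}^*(p',Y),
\end{align}
$P_{ee}$ is the total momentum, and the sums include phase space. Equation~(\ref{eq:auto}) applies with $\Delta=q$. Dividing $W_A$ and $W_B$ by the production and decay rates defines kernels $\rho_A$ and $\rho_B$, whose diagonal values are the single-particle densities, $\rho_{A,B}(p,p)=I_{A,B}(p)$.

The third class contains everything else, including exchanges of unobserved particles, color reconnection and rescattering. In all such terms $\Delta$ contains a momentum that is integrated over. They therefore have the form
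\be\label{eq:rest}
\int d\nu\,f(\nu)L(\nu)=\Gamma\int_0^\infty d\tau\,e^{-\Gamma\tau}\int d\nu\,f(\nu)\,e^{-i\nu\tau},
\ee
with $f$ independent of $\Gamma$. By (ii) only $\tau<t_1$ contributes. These terms are of order $\Gamma t_1$ and are smooth in $\eps$.

Adding the three classes, we obtain
\begin{align}\label{eq:main}
n_2(p_1,p_2)={}&n_A(p_1,p_2)+n_B(p_1,p_2)+I_A(p_1)I_B(p_2)+I_A(p_2)I_B(p_1)\nonumber\\
&+2\,{\rm Re}\,\frac{\rho_A(p_1,p_2)\,\rho_B(p_2,p_1)}{1+i\eps/\Gamma}+{\cal O}(\Gamma t_1).
\end{align}
Only the exchange term varies on the scale $\Gamma$. It contains a peak $s\,\Gamma^2/(\Gamma^2+\eps^2)$, with height
\be
s=2\,{\rm Re}\,\big[\rho_A(p_1,p_2)\,\rho_B(p_2,p_1)\big]_{\eps=0}.
\ee
The term $n_B$ does not depend on $\Gamma$, because delaying the whole Higgs decay only multiplies its amplitude by a phase. This is why the pairs used in Ref.~\cite{Xu} cannot measure the lifetime.

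The peak is narrow only in $\eps$. At $\eps=0$ the pions have equal energies in the Higgs frame, but their momenta can differ by a vector $\bm q$ transverse to their mean direction. The useful range of $\bm q$ is set by hadronic physics, and we now bound it.

First we remove pions from $\omega$, $\eta$, $\eta'$ and weak decays, as in the core--halo picture \cite{halo}. Applying Eq.~(\ref{eq:auto}) to such a parent, with velocity $u_r$ and width $\Gamma_r$, gives a factor $L$ with $\nu/\Gamma$ replaced by $\pm q\cdot u_r/\Gamma_r$. Its average over $u_r$ is suppressed for $|\bm q|\gg\Gamma_r$. We require $|\bm q|>q_{\min}=50$ MeV and count these pions as background. Let $\varphi$ be the fraction of pions that remain, taken equal in $A$ and $B$.

Averaged over a range of Higgs momenta that is wide compared with $|\bm q|$, each $\rho$ is a one-body density matrix $\langle a^\dagger(p')a(p)\rangle$. It is therefore a positive kernel, and for the remaining pions we can write
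\be
\rho_A(p,p')=\varphi\sqrt{I_A(p)I_A(p')}\;\langle\alpha(p')|\alpha(p)\rangle ,
\ee
where $|\alpha(p)\rangle$ is the normalized state left when a pion of momentum $p$ is removed. Define $|\beta(p)\rangle$ in the same way for $B$. Let $\bm p(\lambda)=\bm p_2+\lambda\bm q$, and consider the path of unit vectors
\be
|\chi(\lambda)\rangle=|\alpha(p(\lambda))\rangle\otimes|\beta(p(1-\lambda))\rangle,\qquad 0\le\lambda\le1 .
\ee
Then $\rho_A(p_1,p_2)\rho_B(p_2,p_1)$ is a positive factor times $\langle\chi(0)|\chi(1)\rangle$. Let $R$ be an upper bound on $\|d\chi/d\lambda\|/|\bm q|$. Since $i\nabla_{\bm p}$ is the position operator, $R$ is semiclassically the rms separation along $\bm q$ of the two emission points, each measured from the decay vertex of its parent boson.

The path has length at most $|\bm q|R$, and the angle between two unit vectors cannot exceed the length of a path joining them on the unit sphere. This is the Mandelstam--Tamm argument \cite{MT}. It gives ${\rm Re}\,\langle\chi(0)|\chi(1)\rangle\ge\cos(|\bm q|R)$ for $|\bm q|R\le\pi/2$, and hence
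\be\label{eq:bound}
s\;\ge\;2\varphi^2\sqrt{I_A(p_1)I_A(p_2)I_B(p_1)I_B(p_2)}\;\cos(|\bm q|R).
\ee
We have not assumed that the sources are chaotic or Gaussian. Hadronization can weaken the peak only by lowering $\varphi$ or by increasing $R$.

\section{$\pi^\pm\pi^\pm$ lineshape}\label{sec:shape}

In the Higgs frame, the pair phase space near $\eps=0$ is
\be
\frac{d^3p_1}{E_1}\frac{d^3p_2}{E_2}=d\eps\,dz,\qquad dz=dE\,d\Omega\,d^2q ,
\ee
where $E$ is the mean energy and $\Omega$ the direction of the mean momentum. Choose a weight $w$ that is symmetric in the two pions and is cut off smoothly at $|\eps|\sim100$ MeV. From $N$ events form
\be
T(t)=\sum_{\rm pairs}w\,\cos(\eps t),
\ee
summing over unordered like-sign pairs of both charges. The pions need not be assigned to the $Z$ or the Higgs. Only $u$ has to be reconstructed.

The mean of $T$ is $N$ times the Fourier transform of the weighted spectrum (\ref{eq:main}). By (ii), the smooth terms do not contribute for $t>t_1$. Write the weighted exchange term as $Y(\eps)L(\eps)+{\rm c.c.}$ Bose symmetry gives $Y(-\eps)=Y(\eps)^*$, and $\hat Y(t)=\int d\eps\,e^{i\eps t}Y(\eps)$ vanishes for $|t|>t_1$. Using Eq.~(\ref{eq:L}), for $t>t_1$,
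\be
\int d\eps\,e^{i\eps t}\,Y(\eps)L(\eps)=\Gamma\int_0^\infty d\tau\,e^{-\Gamma\tau}\,\hat Y(t-\tau)
=\Gamma e^{-\Gamma t}\int dt'\,e^{\Gamma t'}\hat Y(t').
\ee
The conjugate term gives the same $\tau$ integral with $t\to-t$, which vanishes. A Gaussian error $\sigma$ on $\eps$ multiplies the transform by $e^{-\sigma^2t^2/2}$. Since $\int dt'\,\hat Y=2\pi Y(0)=\pi\int dz\,ws$, we arrive at our main result,
\be\label{eq:decay}
\boxed{\;\langle T(t)\rangle=C\,\Gamma e^{-\Gamma t}\,e^{-\sigma^2t^2/2}\qquad(t>t_1)\;}
\ee
with $C=\pi N\int dz\,ws\,[1+{\cal O}(\Gamma t_1)]$. The statistic $T(t)$ traces the decay curve of the Higgs. Hadronization, branching fractions and luminosity affect only the constant $C$, which we leave free.

To find the statistical error, let $b(z)$ be an upper bound on $n_2$ in the region of the peak. The fluctuations of the pair counts give
\be\label{eq:cov}
{\rm Cov}\,[T(t),T(t')]\le\pi N\,\delta(t-t')\int dz\,w^2b ,
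\ee
understood as a bound on the variance of averages of $T$ over intervals longer than $t_1$. Correlations between two pairs in one event involve the three- and four-pion spectra. By the classification of Sec.~\ref{sec:pairs}, their transforms at $t,t'>t_1$ arise only from exchange terms. They carry an extra factor of $\Gamma$ and can be neglected.

We use Eq.~(\ref{eq:cov}) as an equality, which is conservative. The ratio $(\int ws)^2/\int w^2b$ is largest for $w=s/b$, where it equals
\be
J=\int dz\,\frac{s^2}{b}.
\ee
If only a lower bound on $s$ is known, using it in $w$ achieves at least the value of $J$ computed from that bound. A poor choice of $w$ loses precision but does not bias $\Gamma$.

Let the true width be $\Gamma_0$, and define
\be
{\cal N}=\pi N\Gamma_0J,\qquad
K(a)=\int_{x_1}^\infty dx\,e^{-ax-r^2x^2}=\frac{\sqrt\pi}{2r}\,e^{a^2/4r^2}\,{\rm erfc}\Big(rx_1+\frac{a}{2r}\Big),
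\ee
with $x_1=\Gamma_0t_1$ and $r=\sigma/\Gamma_0$. From Eqs.~(\ref{eq:decay}) and (\ref{eq:cov}), a trial width $y\Gamma_0$ with relative normalization $c'$ has the expected value
\be
\Delta\chi^2={\cal N}\int_{x_1}^\infty dx\,\big(e^{-x}-c'e^{-yx}\big)^2e^{-r^2x^2}.
\ee
Setting $c'=0$ shows that the significance of the peak is $\sqrt{{\cal N}K(2)}$. Minimizing over $c'$, and then expanding about $y=1$, gives
\be\label{eq:chi}
\Delta\chi^2(y)={\cal N}\left[K(2)-\frac{K(1+y)^2}{K(2y)}\right],\qquad
\Big(\frac{\Gamma}{\delta\Gamma}\Big)^2={\cal N}\left[K''(2)-\frac{K'(2)^2}{K(2)}\right].
\ee
For $x_1=r=0$ this reduces to $\delta\Gamma/\Gamma=\sqrt{8/{\cal N}}$. Because $\ln K$ is convex,
\be
\frac{d}{dy}\ln\frac{K(1+y)^2}{K(2y)}=2\left[\frac{K'(1+y)}{K(1+y)}-\frac{K'(2y)}{K(2y)}\right]<0\qquad(y>1).
\ee
Thus $\Delta\chi^2$ increases with $y$, and excluding one width above $\Gamma_0$ excludes all larger ones. The upper limit requires no knowledge of the peak height.

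The rest of this section is an estimate, since it needs detector and hadronization inputs. We take a collision energy of 240 GeV and $\Gamma_0=4.1$ MeV.

We assume a momentum resolution of 0.3\% for tracks near 0.3 GeV, or about 0.9 MeV per pion. We also assume an error of 0.015 on each component of $u$, corresponding to 2 GeV on the Higgs momentum. This contributes 1.5 MeV at $|\bm q|=0.1$ GeV. In quadrature $\sigma\simeq2$ MeV, so $r=1/2$. We discard times below $t_1\simeq10$ fm, so $x_1=0.2$. Then
\be
K(2)=0.288,\qquad K'(2)=-0.174,\qquad K''(2)=0.146,
\ee
and $\Delta\chi^2/{\cal N}=0.0076,\ 0.023,\ 0.058,\ 0.088,\ 0.112$ for $y=1.5,\ 2,\ 3,\ 4,\ 5$.

The soft pion density in $e^+e^-$ annihilation is nearly independent of the collision energy. Ref.~\cite{OKR} finds a soft limit of $3.3\pm0.5$ GeV$^{-2}$ per charge, with a leading exponential slope near 5 GeV$^{-1}$ in data at 14--34 GeV. In the rest frame of each boson we therefore use
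\be
I(E)=I_0\,e^{-(E-m_\pi)/E_0},\qquad I_0=3.3~{\rm GeV}^{-2},\quad E_0=0.2~{\rm GeV}.
\ee
Spectra at higher energies are harder, so this should underestimate the yield. For the background we take $b=c\,(I_A+I_B)^2$ with $c=1.5$, to allow for correlations within each system and for the peak itself. Evaluating the densities at the mean momentum, Eq.~(\ref{eq:bound}) gives
\be\label{eq:J}
J\gtrsim\frac{4\varphi^4}{c}\,G\,H,\qquad
G=2\pi\int_{q_{\min}}^{\pi/2R}dq\;q\cos^2(qR),\qquad
H=\int dE\,d\Omega\,\frac{I_A^2I_B^2}{(I_A+I_B)^2}.
\ee
For $R=1.2$, 1.5 and 2 fm, one finds $G=0.0548$, 0.0326 and 0.0155 GeV$^2$.

In the Higgs frame the $Z$ moves with $\gamma=1.476$. The integrand of $H$ is $I_B^2/(1+e^{-\xi})^2$, where $\xi=[E-\gamma(E-\beta p\cos\theta)]/E_0$. Let $\xi_\pm$ be the values at $\cos\theta=\pm1$. The angular average of $(1+e^{-\xi})^{-2}$ is
\be
\frac{\Phi(\xi_+)-\Phi(\xi_-)}{\xi_+-\xi_-},\qquad \Phi(\xi)=\ln(1+e^\xi)-\frac1{1+e^{-\xi}} .
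\ee
This equals 0.162, 0.153, 0.154 and 0.166 at $E=0.2$, 0.3, 0.4 and 0.6 GeV. We replace it by 0.15 and keep $E>E_{\min}=0.2$ GeV, which gives
\be
H\simeq0.15\times2\pi I_0^2E_0\,e^{-2(E_{\min}-m_\pi)/E_0}\simeq1.1~{\rm GeV}^{-3}.
\ee

The main unknowns are $\varphi$ and $R$. Gaussian radii of 0.5--1 fm are measured within single $Z$ decays \cite{Alexander} and correspond to $R\simeq0.7$--1.4 fm. Larger values are expected for two independent systems. Indeed, the LEP combination finds only $0.17\pm0.13$ of the effect predicted when pions from different $W$ bosons correlate as strongly as those from one $W$ \cite{LEP}, although DELPHI reports a $2.4\sigma$ signal \cite{DELPHI}. We take $\varphi=0.6$ and $R=1.5$ fm as a reference, and show one weaker and one stronger case. These choices give a correlation of strength $\varphi^2<0.5$ confined to $|\bm q|<0.26$ GeV. We have not fitted them to the LEP data.

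Finally, non-Higgs events with a similar soft pair density replace $N$ by $N_S^2/(N_S+N_B)$, where $N_S$ and $N_B$ are the selected signal and background events. A tracking efficiency $\eta_{\rm tr}$ multiplies $N$ by $\eta_{\rm tr}^2$. Scaling Ref.~\cite{Zhu} to 20 ab$^{-1}$ gives about $2\times10^6$ fully hadronic $Zh$ events. An effective sample of $3\times10^5$ is about one sixth of these. Reaching $10^6$ would need a much better selection or more luminosity.

\begin{table}[t]
\begin{tabular}{ccc|cc|ccc}
\hline\hline
$\varphi$ & $R$ (fm) & $J$ (GeV$^{-1}$) & $N$ & ${\cal N}$ & significance & $\delta\Gamma/\Gamma$ & limit (MeV)\\
\hline
0.5 & 2.0 & 0.0028 & $3\times10^5$ & 11 & $1.8\sigma$ & -- & none\\
 & & & $10^6$ & 37 & $3.3\sigma$ & 81\% & 19\\
\hline
0.6 & 1.5 & 0.0124 & $3\times10^5$ & 48 & $3.7\sigma$ & 71\% & 15\\
 & & & $10^6$ & 160 & $6.8\sigma$ & 39\% & 8.3\\
\hline
0.7 & 1.2 & 0.0386 & $3\times10^5$ & 149 & $6.6\sigma$ & 40\% & 8.5\\
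 & & & $10^6$ & 497 & $12\sigma$ & 22\% & 6.2\\
\hline\hline
\end{tabular}
\caption{\it Estimated statistical reach for $\Gamma_0=4.1$ MeV, from Eqs.~(\ref{eq:chi}) and (\ref{eq:J}), with the peak height left free. The last column is the expected 95\% C.L. upper limit, $\Delta\chi^2=3.84$. The middle block is our reference case.}
\label{tab:reach}
\end{table}

The results are shown in Table~\ref{tab:reach}. In the reference case the expected limit is 20 to 40 times below the present lineshape limit and 6 to 11 times below the interference limit. In the weakest case the smaller sample is not enough to see the peak.

The method also differs from a mass lineshape in its demands on the detector. When the mass resolution $\sigma_M$ is much larger than $\Gamma$, the width changes the lineshape by a relative amount of order $\Gamma/\sigma_M$, and the resolution function must be known to that accuracy. Here $\sigma$ is smaller than $\Gamma$ and enters only as a correction.

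We have not evaluated systematic errors. The most important is likely to be a residual tail at $t>t_1$ from the $\omega$ meson, whose lifetime is 23 fm. Its contributions to $n_A$ and $n_B$ can be measured at the $Z$ pole and in $Zh$ events with a non-hadronic $Z$ decay. There are also null tests: the Higgs peak must be absent for unlike-sign pairs and in $WW$ and $ZZ$ events, and it must wash out when $\eps$ is computed with the wrong $u$.

\section{Dark matter connections}\label{sec:DM}

Once $\Gamma$ is measured, the dark width follows as in Ref.~\cite{Low}, from $\Gamma_{\rm inv}=\Gamma-\Gamma_{\rm vis}$. If all SM couplings are rescaled by a common factor $\kappa$, then $\Gamma_{\rm vis}=\kappa^2\Gamma_{\rm SM}$ and the on-shell signal strength is $\mu=\kappa^4\Gamma_{\rm SM}/\Gamma$. Eliminating $\kappa$ gives
\be
{\rm BR}_{\rm inv}=1-\sqrt{\mu\,\Gamma_{\rm SM}/\Gamma}\,,
\ee
where ${\rm BR}_{\rm inv}$ includes every non-SM decay. The usual assumption $\kappa\le1$ is not needed.

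In the minimal scalar model of Ref.~\cite{Low}, thermal dark matter lighter than $m_h/2$ has since been confined to masses close to $m_h/2$ \cite{singlet}. The dark threshold can then lie within the Higgs peak, and the decay need not be exponential. The pion method extends to this case.

Let $E=\sqrt{Q^2}-m_h$. Up to a constant factor the propagator near the pole is
\be
D(E)=\frac1{E+i\Gamma_{\rm vis}/2-\Sigma(E)} .
\ee
We allow any dark self-energy $\Sigma$ that is analytic in the upper half plane, with ${\rm Im}\,\Sigma\le0$ and $\Sigma(E)/E\to0$ as $E\to i\infty$. A scalar pair near threshold has $\Sigma\propto-i\sqrt{E-E_{\rm th}}$. These conditions make $-{\rm Im}\,D/\pi$ a probability density. Its Fourier transform is the survival amplitude $g(t)$, with $g(0)=1$ and $D(E)=-i\int_0^\infty dt\,e^{iEt}g(t)$ \cite{Fonda}. Parseval's identity then replaces Eq.~(\ref{eq:L}) by
\be
L(\nu)=\frac{\int dE\,D(E-\frac\nu2)D^*(E+\frac\nu2)}{\int dE\,|D(E)|^2}
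=\frac1{\tau_h}\int_0^\infty dt\,|g(t)|^2e^{-i\nu t},
\qquad \tau_h=\int_0^\infty dt\,|g(t)|^2 .
\ee
The derivation of Eq.~(\ref{eq:decay}) goes through with $\Gamma e^{-\Gamma t}$ replaced by $|g(t)|^2/\tau_h$, smeared over times of order $t_1$. The pion pairs therefore measure the shape of the survival probability.

The identity $-{\rm Im}\,D=|D|^2(\Gamma_{\rm vis}/2-{\rm Im}\,\Sigma)$ splits the unit probability into visible and dark parts. The visible part is $\Gamma_{\rm vis}\int dE\,|D|^2/2\pi=\Gamma_{\rm vis}\tau_h$, so
\be
{\rm BR}_{\rm inv}=1-\Gamma_{\rm vis}\,\tau_h .
\ee
Since $g(0)=1$, the time $\tau_h$ is the area under the decay curve divided by its value extrapolated to $t=0$, and the constant $C$ again drops out. At the precision of Table~\ref{tab:reach}, these relations will not compete with direct searches for invisible decays, which already give ${\rm BR}_{\rm inv}<0.107$ for SM production \cite{ATLASinv}. Their use is that they apply to any new decay, whether or not it appears as missing energy.

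\section{Conclusions}\label{sec:concl}

The lineshape method of Ref.~\cite{Low} is limited by a mass resolution of order 1 GeV. We have shown that the same Breit--Wigner propagator controls the spectrum of like-sign pions in $e^+e^-\to Zh$, where it can be studied with a resolution of about 2 MeV. Given the pole approximation and hadronic clustering, the Fourier transform of that spectrum is the Higgs decay curve, Eq.~(\ref{eq:decay}). Its slope is independent of the Higgs couplings and of hadronization, and its normalization is bounded from below through Eq.~(\ref{eq:bound}).

For our reference parameters, a Higgs factory would see the finite lifetime of the Higgs and bound its width at two to four times the SM value. This would be less precise than the determination from rates at the same collider. It would, however, be a direct measurement at the MeV scale, for which a resonant muon collider has been thought necessary.

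The projected precision is an analytic estimate, with $\delta\Gamma/\Gamma$ scaling roughly as $R/\varphi^2$. These two parameters could be constrained with the large $W^+W^-$ sample recorded in the same run. A detector-level study, including the $\omega$ tail and the efficiency for soft tracks, is needed to confirm the reach.

\end{document}
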